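\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\eps}{\varepsilon}

\title{b-Colourings in Graphs with Many Vertices\\ of Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A colouring is a \emph{b-colouring} if each colour class contains a vertex that sees all the other colours. In a graph of maximum degree~$d$, a b-colouring has at most $d+1$ colours. Kratochv\'{\i}l, Tuza and Voigt showed in 2002 that $d+1$ is attained once there are enough vertices of degree~$d$. We determine, up to a constant factor, how many such vertices are needed: the answer is $\Theta(d^{7/3})$. For $d$-regular graphs, the known upper bounds of Cabello and Jakovac and of El Sahili, Kouider and Mortada are cubic, while disjoint copies of $K_{d,d}$ give a quadratic lower bound. We show that neither order of growth is the right one. Every $d$-regular graph on at least $10^4d^{7/3}$ vertices has a b-colouring with $d+1$ colours if $d$ is large, but some connected $d$-regular graphs on $\Omega(d^{11/5})$ vertices have none. Our upper-bound proof resembles in outline the tight b-precolouring extension technique of Ahn et al.\ but applies to graphs that are not tight.
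\end{abstract}

\section{Introduction}\label{s-intro}

A \emph{colouring} of a graph $G$ assigns a positive integer to each vertex so that adjacent vertices receive different integers. A vertex is \emph{b-chromatic} if every colour in use, apart from its own, occurs on one of its neighbours. A \emph{b-colouring} has a b-chromatic vertex in each colour class, and the \emph{b-chromatic number} $\varphi(G)$ is the largest number of colours in a b-colouring of~$G$.

These notions are due to Irving and Manlove~\cite{IM99}. A colour class with no b-chromatic vertex can be dissolved into the other classes. Hence $\varphi(G)$ measures how many colours may be left when no class can be dissolved any more. We refer to~\cite{JP18} for a survey.

If $G$ has maximum degree $d$, then $\varphi(G)\leq d+1$. For equality we need $d+1$ vertices of degree~$d$ that can be made b-chromatic simultaneously, each with its own colour. These vertices may obstruct each other, but the more candidates there are, the easier it should be to avoid obstructions.

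\medskip
\noindent
{\bf Our focus.}
Kratochv\'{\i}l, Tuza and Voigt~\cite{KTV02} confirmed this intuition. Their bound on the number of candidates was later lowered twice for regular graphs~\cite{CJ11,EKM15}, but the order of magnitude of the best possible bound has remained unknown. We address this problem:

\medskip
\noindent
{\it How many vertices of maximum degree $d$ force a b-colouring with $d+1$ colours? In particular, does a quadratic number suffice, at least in regular graphs?}

\medskip
\noindent
{\bf Terminology and bounds.}
In a graph of maximum degree $d$, we call the vertices of degree~$d$ \emph{dense}. If there are at least $d+1$ of them, this agrees with the usual meaning of the word in the study of b-colourings. For $d\geq 2$, we let
\begin{itemize}
\item $g(d)$ be the largest number of dense vertices in a graph $G$ of maximum degree $d$ with $\varphi(G)\leq d$, and
\item $f(d)$ be the largest number of vertices in a $d$-regular graph $G$ with $\varphi(G)\leq d$.
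\end{itemize}
When $d+1$ colours are used, all b-chromatic vertices in a component $K_{d,d}$ have the same colour (see Lemma~\ref{l-clash}). So the disjoint union of $d$ copies of $K_{d,d}$ gives the following elementary bound, for which we claim no novelty.

\begin{observation}\label{o-basic}
For every $d\geq 2$, we have $2d^2\leq f(d)\leq g(d)$.
\end{observation}

\subsection{Known Results}\label{s-known}

Kratochv\'{\i}l, Tuza and Voigt~\cite{KTV02} noted that $d+1$ dense vertices at pairwise distance at least~$4$ can all be made b-chromatic. This gives $g(d)=O(d^4)$, and they deduced that $f(d)<d^4$. The same argument appears in the parameterised algorithms of Jaffke and Lima~\cite{JL20}.

Cabello and Jakovac~\cite{CJ11} created the b-chromatic vertices one at a time, using Hall's theorem to colour each new neighbourhood. They obtained $f(d)<2d^3-d^2+d$. El Sahili, Kouider and Mortada~\cite{EKM15} improved this to $f(d)<2d^3-2d^2+2d$. They also showed that $d^3+d$ vertices suffice for $d$-regular graphs without $4$-cycles. As far as we know, no subcubic upper bound and no superquadratic lower bound has been published for $f$ or for~$g$.

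Jakovac and Klav\v{z}ar~\cite{JK10} proved that exactly four connected cubic graphs have b-chromatic number less than~$4$. Much of the other work on regular graphs concerns the conjecture of Blidia, Maffray and Zemir~\cite{BMZ09} that, apart from the Petersen graph, every $d$-regular graph of girth at least~$5$ has b-chromatic number $d+1$; see~\cite{BB26,DFPRZ24} for recent progress. In this paper we make no assumption on short cycles.

On the algorithmic side, Havet, Linhares Sales and Sampaio~\cite{HSS12} studied \emph{tight} graphs, in which the b-chromatic vertices are known in advance and must see each colour exactly once. Ahn, Eagling-Vose, Lucke, Manlove, Mendoza Granada and Paulusma~\cite{AELMMP26} recently introduced \emph{tight b-precolouring extension} to handle tight $H$-free graphs. They do not consider $f$ or $g$, but their technique resembles our upper-bound proof in outline.

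\subsection{Our Results}\label{s-ours}

Our first result, proven in Section~\ref{s-upper}, lowers the exponent to $7/3$ without assuming regularity. We have not optimised the constants.

\begin{theorem}\label{t-upper}
Let $G$ be a graph of maximum degree $d\geq 40^3$. If $G$ has at least $10^4d^{7/3}$ vertices of degree~$d$, then $\varphi(G)=d+1$.
\end{theorem}

\noindent
In Section~\ref{s-sharp} we show that this exponent is best possible.

\begin{theorem}\label{t-sharp}
For every sufficiently large $d$, there is a connected graph $G$ of maximum degree~$d$ with at least $\frac{1}{12}d^{7/3}$ vertices of degree $d$ and with $\varphi(G)\leq d$.
\end{theorem}

\noindent
The graphs in Theorem~\ref{t-sharp} are not regular. Our third result, proven in Section~\ref{s-regular}, shows that a quadratic number of vertices is not enough for regular graphs either.

\begin{theorem}\label{t-regular}
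For every sufficiently large $d$, there is a connected $d$-regular graph $G$ with at least $\frac{1}{10}d^{11/5}$ vertices and with $\varphi(G)\leq d$.
\end{theorem}

\noindent
Together, the three theorems give
\[
g(d)=\Theta(d^{7/3})\qquad\mbox{and}\qquad \Omega(d^{11/5})\leq f(d)\leq O(d^{7/3}).
\]
This settles the order of magnitude of $g$ and shows that $f$ is neither quadratic nor cubic. We do not determine the exact exponent of $f$; see Section~\ref{s-con}.

\medskip
\noindent
{\bf Methodology.}
Ahn et al.~\cite{AELMMP26} first give the future b-chromatic vertices distinct colours. They then precolour those neighbours whose colour is forced. The other neighbours are coloured by a perfect matching in an auxiliary graph, whose edges record which vertices may share a colour, and the rest of the graph is coloured greedily.

Our proof has a similar outline, with three differences. First, we must choose the $d+1$ future b-chromatic vertices, and we do so at random. Second, we have no forbidden induced subgraph to tell us which colours are forced. We show instead that the only dangerous vertices are those with almost the same neighbourhood as a chosen vertex, and we tie the colour of each of them to that of a suitable non-neighbour. Third, our colour classes are large, so we replace the matching by independent transversals, one for each colour.

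Exchanging colours along an independent transversal is an idea from the work of Haxell~\cite{Ha04} and of Aharoni, Berger and Ziv~\cite{ABZ07} on the strong chromatic number. Their theorems need disjoint sets and small degrees, and we have neither. We also use a simple counting step that appears in~\cite{EKM15}: a vertex with many coloured neighbours has few other neighbours.

For the lower bounds we use forced colours in the opposite way. We build graphs in which making two given vertices b-chromatic forces a repeated colour in one of their neighbourhoods.

\section{Preliminaries}\label{s-pre}

All graphs are finite and simple, and we write $[q]=\{1,\ldots,q\}$. For a vertex $v$, we let $N(v)$ be its set of neighbours and $N[v]=N(v)\cup\{v\}$. For a vertex set $S$, we let $N(S)=\bigcup_{v\in S}N(v)$; this set may intersect $S$. The \emph{codegree} of $u$ and $w$ is $\cod(u,w)=|N(u)\cap N(w)|$, where we allow $u=w$. Two distinct vertices are \emph{twins} if they have the same set of neighbours, so twins are non-adjacent. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present.

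If $G$ has maximum degree $d$, then every colouring of an induced subgraph with colours from $[d+1]$ extends greedily to a colouring of $G$ with colours from $[d+1]$. This gives the following standard fact.

\begin{observation}\label{o-greedy}
Let $G$ have maximum degree $d$. If some induced subgraph of $G$ has a b-colouring with $d+1$ colours, then $\varphi(G)=d+1$.
\end{observation}

\noindent
The only other result that we rely on is Haxell's theorem on independent transversals.

\begin{lemma}[\cite{Ha01}]\label{l-haxell}
Let $A$ be a graph of maximum degree at most $D$, where $D\geq 1$, and let $V(A)$ be partitioned into sets of size at least $2D$. Then $A$ has an independent set that contains exactly one vertex from each of these sets.
\end{lemma}

\section{The Proof of Theorem~\ref{t-upper}}\label{s-upper}

We first prove an extension theorem, then select the future b-chromatic vertices, and finally combine the two. In the following definition, $X_i$ stands for the neighbourhood of a vertex that has been precoloured with colour~$i$.

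\begin{definition}\label{d-frame}
A \emph{$d$-frame} is a graph $H$ together with sets $X_1,\ldots,X_{d+1}$, each of size $d$, whose union is $V(H)$. For $w\in V(H)$, let $r(w)$ be the number of indices $i$ with $w\in X_i$. A neighbour $w'$ of $w$ is an \emph{outer neighbour} if no $X_i$ contains both $w$ and $w'$. We denote the number of outer neighbours of $w$ by $\out(w)$.

A colouring of an induced subgraph of $H$ with colours from $[d+1]$ is \emph{admissible} if, for every~$i$, the coloured vertices of $X_i$ have distinct colours and none of them has colour~$i$.
\end{definition}

\begin{theorem}\label{t-extension}
Let $(H,X_1,\ldots,X_{d+1})$ be a $d$-frame and let $1\leq k\leq d/6$. Suppose that $K\subseteq V(H)$ satisfies the following conditions:
\begin{itemize}
\item[(i)] $|K\cap X_i|\leq k$ for every $i$;
\item[(ii)] $r(w)=1$ and $\out(w)\leq d/6$ for every $w\notin K$; and
\item[(iii)] $\out(w)+k\cdot r(w)<d$ for every $w\in K$.
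\end{itemize}
Then there is an admissible colouring of the whole graph $H$.
\end{theorem}

\begin{proof}
We call the vertices of $K$ \emph{special}. A pair $(i,b)$ is \emph{realised} by an admissible colouring if colour $b$ occurs on $X_i$. Take an admissible colouring that realises as many pairs as possible, and suppose that it leaves a vertex uncoloured. Then some pair $(i_0,a)$ with $a\neq i_0$ is not realised. In three steps we construct an admissible colouring that keeps every realised pair $(i,b)$ with $b\neq a$ and that realises $(i,a)$ for every $i\neq a$. This will be a contradiction.

\medskip
\noindent
{\bf Step 1.} Uncolour all vertices of colour $a$.

\medskip
\noindent
{\bf Step 2.} Colour the uncoloured special vertices one by one, without using $a$.

\medskip
\noindent
Let $w$ be an uncoloured special vertex. We exclude colour $a$ and the colours on the outer neighbours of $w$. For each $i$ with $w\in X_i$, we also exclude colour $i$ and the colours on the at most $k-1$ other special vertices of $X_i$. By~(iii), we have excluded at most $1+\out(w)+k\cdot r(w)<d+1$ colours. Let $b$ be one of the remaining colours. In each set $X_i$ containing $w$, we uncolour the vertex of colour $b$, if there is one. Then we give $w$ colour~$b$.

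The new colouring is admissible. Each vertex that lost its colour is not special, so by~(ii) it lies in only one set $X_i$, and in this set $b$ now occurs on $w$. Hence no realised pair is lost. As no special vertex loses its colour, Step~2 terminates. Let $c$ be the resulting colouring.

\medskip
\noindent
{\bf Step 3.} Build a new colour class for $a$.

\medskip
\noindent
Let $i\neq a$. As $c$ uses neither $i$ nor $a$ on $X_i$, there is an uncoloured vertex $y_i\in X_i$, and $y_i$ is not special. Let $Y_i$ consist of the vertices $z\in X_i\setminus K$ such that $z$ is uncoloured or no outer neighbour of $y_i$ has colour $c(z)$. No colour occurs twice on $X_i$, so
\[
|Y_i|\geq d-k-\out(y_i)\geq 2d/3.
\]
By (ii), the sets $Y_i$ are pairwise disjoint. We define an auxiliary graph $A$ on their union. For $i\neq j$, two vertices $z\in Y_i$ and $z'\in Y_j$ are adjacent in $A$ if
\begin{itemize}
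\item $zz'\in E(H)$, or
\item $y_iy_j\in E(H)$, and $z$ and $z'$ are both coloured and have the same colour.
\end{itemize}
A vertex $z\in Y_i$ has at most $\out(z)\leq d/6$ neighbours of the first kind. It has at most $\out(y_i)\leq d/6$ neighbours of the second kind, namely at most one for each $y_j$ adjacent to~$y_i$. By Lemma~\ref{l-haxell} with $D=d/3$, we can choose vertices $z_i\in Y_i$, for all $i\neq a$, that form an independent set of~$A$.

We now make the following changes for all $i\neq a$ simultaneously. If $z_i$ is coloured, we give $y_i$ the colour $c(z_i)$. In any case, we give $z_i$ colour~$a$. As $y_i$ and $z_i$ lie only in $X_i$, each $X_i$ with $i\neq a$ keeps its old colours and gains colour $a$, without repetition, and $X_a$ is unchanged.

It remains to check that adjacent vertices have different colours. The vertices $z_i$ are pairwise non-adjacent in $H$. Suppose $y_i$ has received colour $b=c(z_i)$. No other vertex of $X_i$ has colour~$b$. By the definition of $Y_i$, no outer neighbour of $y_i$ had colour $b$ under $c$. Finally, no neighbour $y_j$ of $y_i$ has received colour $b$, since otherwise $z_iz_j$ would be an edge of $A$. So the new colouring is admissible, and we have reached the desired contradiction.
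\end{proof}

\noindent
For the rest of this section, $G$ is a graph as in Theorem~\ref{t-upper} and $T$ is its set of dense vertices. We write
\[
\tau=d^{1/3}\quad\mbox{and}\quad\theta=d^{2/3},\qquad\mbox{so that}\quad \tau\geq 40,\quad \theta\leq d/40\quad\mbox{and}\quad |T|\geq 10^4\tau^7 .
\]
Two vertices $u$ and $w$ are \emph{close} if $\cod(u,w)\geq d-18\theta$. We let $Z(u)$ be the set of vertices close to~$u$.

\begin{observation}\label{o-close}
For every vertex $u$, we have $\sum_{w}\cod(u,w)\leq d^2$ and $|Z(u)|\leq 2d$. If $w$ is close to $u$, then $|N(w)\setminus N(u)|\leq 18\theta$.
\end{observation}

\begin{proof}
The sum equals the sum of the degrees of the neighbours of $u$. Each vertex of $Z(u)$ contributes at least $d-18\theta\geq d/2$ to it. The last statement holds because $|N(w)|\leq d$.
\end{proof}

\noindent
A neighbour $y$ of a dense vertex $v$ is \emph{loose} for $v$ if $|N(y)\cap Z(v)|\leq 20\theta$. We let $L(v)$ be the set of these neighbours. We say that $v$ is of \emph{type~1} if $|L(v)|\leq\tau$, and of \emph{type~2} otherwise. Roughly speaking, a vertex of type~1 is unlikely to have a dangerous neighbour, whereas a vertex of type~2 has enough loose neighbours to provide colours for the dangerous vertices close to it.

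\begin{definition}\label{d-good}
Let $S\subseteq T$ and $v\in T$. A vertex $w$ is \emph{$S$-heavy} if $|N(w)\cap N(S)|>d/6$. It is \emph{$S$-crowded} if $|N(w)\cap N(S\setminus Z(w))|\geq d-9\theta$. Let $P(v,S)$ be the set of vertices of $Z(v)$ that have a neighbour in $S\setminus N(v)$. A vertex $y\in L(v)$ is \emph{$S$-blocked} if $y\in N(S)$, or $y$ is $S$-heavy, or $y$ has a neighbour in $P(v,S)$. We say that $v$ is \emph{good for $S$} if:
\begin{itemize}
\item[(G1)] $v\notin S\cup N(S)$;
\item[(G2)] at most $\theta$ neighbours of $v$ lie in $N(S)$, and at most $\theta$ neighbours of $v$ are $S$-heavy;
\item[(G3)] every neighbour of $v$ has at most two neighbours in $S$;
\item[(G4)] no neighbour of $v$ is $S$-crowded;
\item[(G5)] if $v$ is of type~1, then no neighbour of $v$ is close to a vertex of $S$; and
\item[(G6)] if $v$ is of type~2, then $|P(v,S)|\leq\tau/2$ and at most half of the vertices of $L(v)$ are $S$-blocked.
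\end{itemize}
\end{definition}

\noindent
Each of these conditions is preserved when we delete vertices from $S$. So a vertex that is good for $S$ is good for every subset of~$S$.

\begin{lemma}\label{l-select}
There is a set $S\subseteq T$ of $d+1$ vertices, all of the same type, such that every $v\in S$ is good for $S\setminus\{v\}$.
\end{lemma}

\begin{proof}
Let $T'$ be a set of $n\geq |T|/2$ dense vertices of the same type. We set $m=2(d+1)$, $p=m/n$, $\lambda=dp$ and $\eps=1/2000$. As $n\geq 5000\tau^7$, we have
\[
p\leq \eps/\tau^4\qquad\mbox{and}\qquad \lambda\leq\eps/\tau .
\]
Choose $v_1,\ldots,v_m$ from $T'$ uniformly and independently at random. Let $v=v_m$ and $R=\{v_1,\ldots,v_{m-1}\}$. We will show that $v$ is good for $R$ with probability more than $1/2$.

The set $R$ meets any fixed vertex set $Q$ with probability at most $p|Q|$. In particular, a fixed vertex lies in $N(R)$ with probability at most $\lambda$. By Markov's inequality, a fixed vertex is $R$-heavy with probability at most $6\lambda$. In the first three claims below we condition on~$v$.

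\begin{claim}\label{c-easy}
The probability that one of (G1)--(G3) fails is at most $9\eps$.
\end{claim}

\begin{claimproof}
Condition (G1) fails with probability at most $(d+1)p\leq\eps$. By Markov's inequality, (G2) fails with probability at most $(d\lambda+6d\lambda)/\theta=7\tau\lambda\leq 7\eps$. A fixed vertex has three neighbours in $R$ with probability at most $\binom{m}{3}(d/n)^3\leq\lambda^3$. Hence (G3) fails with probability at most $d\lambda^3\leq\eps$.
\end{claimproof}

\begin{claim}\label{c-type1}
The probability that (G5) fails is at most $3\eps$.
\end{claim}

\begin{claimproof}
Let $v$ be of type~1, and let $Q$ be the set of vertices that are close to some neighbour of $v$. By Observation~\ref{o-close}, at most $\tau\cdot 2d=2\tau^4$ vertices are close to a vertex of $L(v)$.

Now let $u$ be close to some $w\in N(v)\setminus L(v)$. Then $w$ has more than $20\theta$ neighbours in $Z(v)$, and all but at most $18\theta$ of them are adjacent to $u$. So $u$ has more than $2\theta$ neighbours in $Z(v)$. The degrees of the vertices in $Z(v)$ sum to at most $2d^2$, so there are at most $2d^2/(2\theta)=\tau^4$ such vertices~$u$. Hence $|Q|\leq 3\tau^4$, and $R$ meets $Q$ with probability at most $3\eps$.
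\end{claimproof}

\begin{claim}\label{c-type2}
The probability that (G6) fails is at most $794\eps$.
\end{claim}

\begin{claimproof}
Let $v$ be of type~2. A vertex of $Z(v)$ has at most $18\theta$ neighbours outside $N(v)$, so it belongs to $P(v,R)$ with probability at most $18\theta p$. The expected size of $P(v,R)$ is therefore at most $36d\theta p\leq 36\eps\tau$. So this size exceeds $\tau/2$ with probability at most $72\eps$.

A vertex of $L(v)$ has at most $20\theta$ neighbours in $Z(v)$. Hence it is $R$-blocked with probability at most $\lambda+6\lambda+20\theta\cdot 18\theta p\leq 361\eps$. By Markov's inequality, more than half of $L(v)$ is $R$-blocked with probability at most $722\eps$.
\end{claimproof}

\begin{claim}\label{c-crowded}
The probability that (G1) holds and (G4) fails is at most $\eps$.
\end{claim}

\begin{claimproof}
We first bound the expected number of $R$-crowded vertices. For a vertex $w$ and an index $i<m$, let $c_i(w)=\cod(w,v_i)$. Let $a_i(w)$ be the number of vertices of $N(w)\setminus N(v_i)$ that are adjacent to some $v_j$ with $j<m$ and $j\neq i$. Define
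\[
\Phi(w)=\sum_{i<m,\; v_i\notin Z(w)} c_i(w)\cdot\frac{a_i(w)}{d-c_i(w)} .
\]
Every denominator here exceeds $18\theta$. Conditioned on $v_i$, the expectation of $a_i(w)$ is at most $\lambda|N(w)\setminus N(v_i)|\leq\lambda(d-c_i(w))$. By Observation~\ref{o-close},
\[
\mathbb{E}\sum_w\Phi(w)\;\leq\;\lambda\sum_{i<m}\mathbb{E}\sum_w c_i(w)\;\leq\;\lambda m d^2 .
\]
Suppose that $w$ is $R$-crowded. Then every index $i$ in the sum that defines $\Phi(w)$ satisfies
\[
a_i(w)\geq d-9\theta-c_i(w)\geq (d-c_i(w))/2 .
\]
Moreover, the numbers $c_i(w)$ for these indices add up to at least $d-9\theta\geq d/2$. Hence $\Phi(w)\geq d/4$. It follows that the expected number of $R$-crowded vertices is at most $4\lambda md$.

If (G1) holds and (G4) fails, then $v$ lies outside $N(R)$ and is adjacent to an $R$-crowded vertex. Each $R$-crowded vertex has at most $9\theta$ neighbours outside $N(R)$. As $v$ is uniform on $T'$ and independent of $R$, the probability in question is at most
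\[
9\theta\cdot 4\lambda md/n=36\theta\lambda^2\leq 36\eps^2\leq\eps .\qedhere
\]
\end{claimproof}

\noindent
By Claims~\ref{c-easy}--\ref{c-crowded}, the probability that $v$ is not good for $R$ is at most $807\eps<1/2$. By symmetry, there is an outcome in which, for at least $m/2=d+1$ indices $i$, the vertex $v_i$ is good for $\{v_j: j\neq i\}$. These vertices are distinct by (G1). As goodness passes to subsets, any $d+1$ of them form the required set~$S$.
\end{proof}

\noindent
We now have all the ingredients for the upper bound.

\medskip
\noindent
{\bf Theorem~\ref{t-upper} (restated).}
{\it Let $G$ be a graph of maximum degree $d\geq 40^3$. If $G$ has at least $10^4d^{7/3}$ vertices of degree~$d$, then $\varphi(G)=d+1$.}

\begin{proof}
Let $S=\{v_1,\ldots,v_{d+1}\}$ be given by Lemma~\ref{l-select}. We write $S_i=S\setminus\{v_i\}$, $X_i=N(v_i)$ and $X=N(S)$. By (G1), $S$ is an independent set, so $S\cap X=\emptyset$.

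A vertex $w\in X$ is \emph{trapped} if it is close to some $v_j$ with $w\notin X_j$. For each trapped vertex $w$ we fix one such index $j=j(w)$. Note that a trapped vertex in $X_i$ is $S_i$-heavy, as it has at least $d-18\theta$ neighbours in some $X_j$ with $j\neq i$.

\begin{claim}\label{c-partner}
We can assign distinct \emph{partners} $y(w)$ to the trapped vertices $w$ such that the following holds for $j=j(w)$: the vertex $y(w)$ lies in $X_j$ and in no other set $X_i$, is not $S_j$-heavy, and is not adjacent to $w$. Moreover, each $X_j$ contains at most $\tau/2$ partners.
\end{claim}

\begin{claimproof}
If the vertices of $S$ are of type~1, then no vertex is trapped, by (G5). So assume that they are of type~2, and fix $j$. A trapped vertex $w$ with $j(w)=j$ is close to $v_j$ and has a neighbour in $S_j$, and $S_j$ is disjoint from $N(v_j)$. Hence $w\in P(v_j,S_j)$. By (G6), there are at most $\tau/2$ such vertices $w$, while more than $\tau/2$ vertices of $L(v_j)$ are not $S_j$-blocked. We choose distinct partners among the latter. They have the stated properties by Definition~\ref{d-good}. In particular, partners chosen for different indices $j$ are distinct.
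\end{claimproof}

\noindent
A partner in $X_j$ is not $S_j$-heavy, so it is not trapped. Hence the pairs $\{w,y(w)\}$ are pairwise disjoint. The two vertices of a pair are non-adjacent, and no $X_i$ contains both. Let $H$ be obtained from $G[X]$ by identifying each pair into a single \emph{merged} vertex, and let $X_i'$ be the image of $X_i$. Then $(H,X_1',\ldots,X'_{d+1})$ is a $d$-frame. Let $K$ consist of all merged vertices, together with all unmerged vertices $w$ such that, for some $i$ with $w\in X_i$, the vertex $w$ lies in $N(S_i)$ or is $S_i$-heavy.

\begin{claim}\label{c-conditions}
The set $K$ satisfies the conditions of Theorem~\ref{t-extension} with $k=3\theta$.
\end{claim}

\begin{claimproof}
Note that $1\leq k\leq d/6$. Every vertex of $K\cap X_i'$ is the image of a vertex of $X_i$ that lies in $N(S_i)$, is $S_i$-heavy, or is a partner. By (G2) and Claim~\ref{c-partner}, there are at most $2\theta+\tau/2\leq k$ such vertices. This proves~(i).

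Let $w\in X_i$ be unmerged. Each outer neighbour of $w$ in $H$ is the image of a vertex of $N(w)\cap(X\setminus X_i)$. Therefore
\begin{equation}\label{e-out}
\out(w)\leq |N(w)\cap N(S_i)|\qquad\mbox{and}\qquad \out(w)\leq|N(w)\setminus X_i| .
\end{equation}
If $w\notin K$, then $r(w)=1$, and $\out(w)\leq d/6$ by~\eqref{e-out}. This proves~(ii).

For~(iii), first let $w\in K\cap X_i$ be unmerged. By (G3), we have $k\cdot r(w)\leq 9\theta$, so it suffices to show that $\out(w)<d-9\theta$. If $w$ is close to some $v_j$, then $w\in X_j$, as $w$ is not trapped. In this case \eqref{e-out}, applied to $X_j$, gives $\out(w)\leq 18\theta<d-9\theta$. Otherwise $S_i\setminus Z(w)=S_i$, and (G4) and~\eqref{e-out} give $\out(w)<d-9\theta$.

Finally, let $x$ be the merged vertex obtained from $w$ and $y(w)$, and let $j=j(w)$. By (G3), we have $r(x)\leq 3+1=4$. As $x\in X_j'$, we also have
\[
\out(x)\leq |N(w)\setminus X_j|+|N(y(w))\cap N(S_j)|\leq 18\theta+d/6 .
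\]
Hence $\out(x)+k\cdot r(x)\leq 30\theta+d/6\leq 11d/12<d$.
\end{claimproof}

\noindent
By Theorem~\ref{t-extension}, the whole graph $H$ has an admissible colouring. We give each vertex of $X$ the colour of its image in $H$. This is a colouring of $G[X]$ in which each $X_i$ receives exactly the colours of $[d+1]\setminus\{i\}$. Giving each $v_i$ colour $i$ yields a b-colouring of $G[S\cup X]$ with $d+1$ colours. The theorem now follows from Observation~\ref{o-greedy}.
\end{proof}

\section{The Proof of Theorem~\ref{t-sharp}}\label{s-sharp}

Let $G$ be a graph of maximum degree $d$. Two distinct dense vertices \emph{clash} if they have the same colour in every colouring of $G$ with $d+1$ colours in which both are b-chromatic. This includes the case that there is no such colouring. With $d+1$ colours, only dense vertices can be b-chromatic, which gives the following.

\begin{observation}\label{o-cover}
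If the dense vertices of $G$ can be covered by at most $d$ sets, each consisting of pairwise clashing vertices, then $\varphi(G)\leq d$.
\end{observation}

\noindent
A \emph{witness} for an ordered pair $(u,v)$ of vertices is a vertex $w\in N(u)\setminus N[v]$ such that $N(v)\subseteq N(u)\cup N(w)$.

\begin{lemma}\label{l-clash}
Two distinct dense vertices $u$ and $v$ clash in each of the following cases:
\begin{itemize}
\item[(i)] $u$ and $v$ are twins;
\item[(ii)] $u$ and $v$ are adjacent and $v$ has a twin;
\item[(iii)] there are two witnesses for $(u,v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be a colouring with $d+1$ colours in which $u$ and $v$ are b-chromatic. Then every colour occurs exactly once on $N[u]$ and exactly once on $N[v]$. In case~(i), both $u$ and $v$ have the unique colour that is missing from $N(u)=N(v)$.

Next, we show that every witness $w$ for $(u,v)$ has colour $c(v)$. Let $z$ be the vertex of $N[v]$ with colour $c(w)$, and note that $z\neq w$. We have $z\notin N(w)$, as $c$ is a colouring. We also have $z\notin N(u)$, as $w\in N(u)$. Hence $z\notin N(v)$, so $z=v$.

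In case~(iii), the two witnesses are neighbours of $u$ with the same colour, which is impossible. In case~(ii), the twin $w$ of $v$ is a witness for $(u,v)$. Now $v$ and $w$ are neighbours of $u$ with the same colour, which is again impossible.
\end{proof}

\noindent
Both lower bounds use the same gadget. It is a blow-up of a graph of diameter~$2$, to which we attach two prospective witnesses for every non-adjacent pair.

\medskip
\noindent
{\bf The gadget $F(d,\ell)$.}
Let $\ell\geq 4$ be even. Let $\Gamma=\mathbb{Z}_\ell\times\mathbb{Z}_\ell$ and
\[
C=\{(x,0),\,(0,x),\,(x,x)\;:\;x\in\mathbb{Z}_\ell\setminus\{0\}\}.
\]
Then $C=-C$, and $D=|C|=3(\ell-1)$ is odd. Let $\Gamma^*=\Gamma\setminus(C\cup\{0\})$. For $\gamma=(x,y)\in\Gamma^*$, we set
\[
M_\gamma=\{(x,0),(0,y),(x,x)\}\qquad\mbox{and}\qquad C_\gamma=(C\setminus M_\gamma)\cup\{\gamma\}.
\]
As $x$ and $y$ are distinct and non-zero, $M_\gamma$ consists of three elements of $C$, and
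\begin{equation}\label{e-common}
\mu-\gamma\in C\quad\mbox{for every }\mu\in M_\gamma .
\end{equation}
Note that $|C_\gamma|=D-2$ and $0\notin C_\gamma$.

As $D$ is odd, it is coprime to $2(D-2)$. So there are integers $s$ and $t$ with
\begin{equation}\label{e-degree}
d=Dt+2(D-2)s\qquad\mbox{and}\qquad \ell^2\leq s<\ell^2+D .
\end{equation}
We will always choose $\ell$ such that $t\geq 2$. Let $\gamma_1,\ldots,\gamma_s$ be a list of elements of $\Gamma^*$ in which every element of $\Gamma^*$ occurs at least once. The vertex set of $F=F(d,\ell)$ is the disjoint union of
\begin{itemize}
\item a set $U_a$ of size $t$ for every $a\in\Gamma$, and
\item a set $W_{a,i}$ of size $2$, called a \emph{pair}, for every $a\in\Gamma$ and $i\in[s]$.
\end{itemize}
We make $U_a$ complete to $U_b$ if $b-a\in C$, and we make $W_{a,i}$ complete to $U_b$ if $b-a\in C_{\gamma_i}$. There are no other edges. We let $U$ be the union of the sets $U_a$, and $W$ the union of the pairs.

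The graph $F$ is connected, as $C$ generates $\Gamma$. By~\eqref{e-degree}, every vertex of $U$ has degree exactly~$d$. Every vertex of $W$ has degree $(D-2)t$. We let $W(a)$ be the set of vertices of $W$ that are adjacent to the vertices of $U_a$. As $0\notin C_{\gamma_i}$, the set $W(a)$ is disjoint from every $W_{a,i}$.

\begin{lemma}\label{l-gadget}
Let $G$ be a graph of maximum degree $d$ that contains $F$ as a subgraph. Suppose that, in $G$, the pair $W_{a,i}$ is complete to $W(a)$ for all $a\in\Gamma$ and $i\in[s]$. Then any two vertices of $U$ clash in $G$.
\end{lemma}

\begin{proof}
The vertices of $U$ have degree $d$ in $F$, so they have the same neighbours in $G$ as in $F$. Let $v\in U_a$ and $u\in U_b$ be distinct. If $a=b$, we apply Lemma~\ref{l-clash}~(i). If $b-a\in C$, we apply Lemma~\ref{l-clash}~(ii). Otherwise, $b-a=\gamma_i$ for some $i$. By Lemma~\ref{l-clash}~(iii), it suffices to show that each $w\in W_{a,i}$ is a witness for $(u,v)$.

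As $\gamma_i\in C_{\gamma_i}$ and $0\notin C_{\gamma_i}$, we have $w\in N(u)\setminus N[v]$. Let $z\in N(v)$. If $z\in W(a)$, then $z\in N(w)$ by assumption. Otherwise, $z\in U_{a+\mu}$ for some $\mu\in C$. If $\mu\notin M_{\gamma_i}$, then $z\in N(w)$. If $\mu\in M_{\gamma_i}$, then $(a+\mu)-b=\mu-\gamma_i\in C$ by~\eqref{e-common}, so $z\in N(u)$.
\end{proof}

\noindent
To prove Theorem~\ref{t-sharp}, we add as few edges as Lemma~\ref{l-gadget} allows, so that the witnesses do not become dense.

\medskip
\noindent
{\bf Theorem~\ref{t-sharp} (restated).}
{\it For every sufficiently large $d$, there is a connected graph $G$ of maximum degree~$d$ with at least $\frac{1}{12}d^{7/3}$ vertices of degree $d$ and with $\varphi(G)\leq d$.}

\begin{proof}
Let $\ell$ be the largest even integer with $21\ell^3\leq d$. As $d\to\infty$, we have $d=(21+o(1))\ell^3$. By~\eqref{e-degree}, it follows that $s=(1+o(1))\ell^2$ and $t=(5+o(1))\ell^2$. Let $F'$ be obtained from $F(d,\ell)$ by making $W_{a,i}$ complete to $W(a)$ for all $a$ and $i$.

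Fix a pair $W_{a,i}$. If it is joined to $W_{a',i'}$ in $F'$, then $a-a'\in C_{\gamma_{i'}}$ or $a'-a\in C_{\gamma_i}$. Hence $a'-a\in C$, or $a'=a-\gamma_{i'}$, or $a'=a+\gamma_i$. This leaves at most $s(D+2)$ choices for $(a',i')$. So, for large $d$, every vertex of $W$ has degree at most
\[
(D-2)t+2s(D+2)=d-2t+8s\leq d-3
\]
in $F'$. We take $d$ disjoint copies of $F'$, pick one vertex of $W$ in each copy, and add a path through these $d$ vertices. The resulting graph $G$ is connected and has maximum degree $d$. Its dense vertices are exactly the vertices in the $d$ copies of $U$. By Lemma~\ref{l-gadget} and Observation~\ref{o-cover}, we have $\varphi(G)\leq d$. The number of dense vertices is
\[
d\ell^2t=\bigl(5\cdot 21^{-4/3}+o(1)\bigr)d^{7/3}.
\]
As $21^{4/3}<60$, this is at least $\frac{1}{12}d^{7/3}$ for large $d$.
\end{proof}

\section{The Proof of Theorem~\ref{t-regular}}\label{s-regular}

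In a regular graph the witnesses are dense as well, so they must also clash with each other. We achieve this by joining every two pairs. This is affordable only if $|W|$ is of the same order as~$t$, which is why the exponent drops.

\medskip
\noindent
{\bf Theorem~\ref{t-regular} (restated).}
{\it For every sufficiently large $d$, there is a connected $d$-regular graph $G$ with at least $\frac{1}{10}d^{11/5}$ vertices and with $\varphi(G)\leq d$.}

\begin{proof}
Let $\ell$ be the largest even integer with $6\ell^5\leq d$. As $d\to\infty$, we have $d=(6+o(1))\ell^5$, and~\eqref{e-degree} gives $t=(2+o(1))\ell^4$. The number of pairs in $F(d,\ell)$ is $\rho=s\ell^2=(1+o(1))\ell^4$.

Let $F''$ be obtained from $F(d,\ell)$ by making every two distinct pairs complete to each other. By~\eqref{e-degree}, each vertex of $W$ has degree
\[
(D-2)t+2(\rho-1)=d-2h
\]
in $F''$, where $h=t+(D-2)s-\rho+1=(1+o(1))\ell^4$. For large $d$ we have $2\leq h\leq 2\rho$. So we can write $h=h_0+h_1$ for integers $h_0$ and $h_1$ between $1$ and $\rho$.

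Let $q=2\lfloor d/4\rfloor$, and take disjoint copies $F_j$ of $F''$ for $j\in\mathbb{Z}_q$. In each copy we label the pairs with the elements of $\mathbb{Z}_\rho$. For all $j\in\mathbb{Z}_q$ and $x\in\mathbb{Z}_\rho$, we make pair $x$ of $F_j$ complete to the pairs
\[
x,\;x+1,\;\ldots,\;x+h_{j\bmod 2}-1
\]
of $F_{j+1}$. Let $G$ be the resulting graph. As $q$ is even and at least $4$, every pair has been joined to exactly $h_0+h_1=h$ pairs in other copies. Hence $G$ is $d$-regular. It is also connected.

By Lemma~\ref{l-gadget}, any two vertices in the same copy of $U$ clash. The two vertices of each pair are twins in $G$, and vertices from different pairs in the same copy are adjacent. So, by Lemma~\ref{l-clash}~(i) and~(ii), any two vertices in the same copy of $W$ clash too. We have covered $V(G)$ by $2q\leq d$ sets of pairwise clashing vertices, so $\varphi(G)\leq d$ by Observation~\ref{o-cover}. Finally,
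\[
|V(G)|\geq q\ell^2t=\bigl(6^{-6/5}+o(1)\bigr)d^{11/5}.
\]
As $6^{6/5}<9$, this is at least $\frac{1}{10}d^{11/5}$ for large $d$.
\end{proof}

\section{Conclusions}\label{s-con}

We showed that $\Theta(d^{7/3})$ vertices of maximum degree $d$ are needed, and suffice, to force a b-colouring with $d+1$ colours. For $d$-regular graphs, this replaces the cubic bounds of~\cite{CJ11,EKM15} by $O(d^{7/3})$, and our second construction rules out a quadratic bound. The upper-bound proof, which resembles tight b-precolouring extension~\cite{AELMMP26} in outline, uses a randomly chosen set of dense vertices. The lower bounds rely on forced colours.

The main question that we leave unanswered is whether regularity changes the exponent.

\begin{open}\label{o-exponent}
Determine the order of magnitude of $f(d)$. In particular, is $f(d)=o(g(d))$?
\end{open}

\noindent
We have no reason to think that $11/5$ is optimal. On the other hand, our proof of Theorem~\ref{t-upper} never uses that the witnesses in a regular graph are themselves candidates for being b-chromatic. By Theorem~\ref{t-sharp}, any proof of a smaller exponent for $f$ must make some use of regularity.

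Our constructions rely on twins and contain many triangles, which suggests a second question.

\begin{open}\label{o-bipartite}
Is there a constant $c$ such that, for every $d\geq 2$, every $d$-regular bipartite graph on at least $cd^2$ vertices has b-chromatic number $d+1$?
\end{open}

\noindent
The example behind Observation~\ref{o-basic} is bipartite, so such a bound would be tight up to the value of~$c$.

\begin{thebibliography}{99}

\bibitem{ABZ07}
R.~Aharoni, E.~Berger and R.~Ziv.
Independent systems of representatives in weighted graphs.
\emph{Combinatorica}, 27:253--267, 2007.

\bibitem{AELMMP26}
J.~Ahn, T.~Eagling-Vose, F.~Lucke, D.~Manlove, F.~Mendoza Granada and D.~Paulusma.
Optimal b-colourings and fall colourings in $H$-free graphs.
arXiv:2603.26214, 2026.

\bibitem{BB26}
J.~Balab\'an and O.~Bukor.
From $b$-coloring to $b^*$-coloring: large girth and parameterized complexity.
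arXiv:2608.03819, 2026.

\bibitem{BMZ09}
M.~Blidia, F.~Maffray and Z.~Zemir.
On b-colorings in regular graphs.
\emph{Discrete Applied Mathematics}, 157:1787--1793, 2009.

\bibitem{CJ11}
S.~Cabello and M.~Jakovac.
On the b-chromatic number of regular graphs.
\emph{Discrete Applied Mathematics}, 159:1303--1310, 2011.

\bibitem{DFPRZ24}
M.~Dettlaff, H.~Furma\'nczyk, I.~Peterin, R.~Roux and R.~Ziemann.
A new approach to b-coloring of regular graphs.
\emph{Applied Mathematics and Computation}, article 128914, 2024. arXiv:2311.13283.

\bibitem{EKM15}
A.~El Sahili, M.~Kouider and M.~Mortada.
On the b-chromatic number of regular bounded graphs.
\emph{Discrete Applied Mathematics}, 193:174--179, 2015. arXiv:1302.4209.

\bibitem{HSS12}
F.~Havet, C.~Linhares Sales and L.~Sampaio.
b-coloring of tight graphs.
\emph{Discrete Applied Mathematics}, 160:2709--2715, 2012.

\bibitem{Ha01}
P.~E.~Haxell.
A note on vertex list colouring.
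\emph{Combinatorics, Probability and Computing}, 10:345--347, 2001.

\bibitem{Ha04}
P.~E.~Haxell.
On the strong chromatic number.
\emph{Combinatorics, Probability and Computing}, 13:857--865, 2004.

\bibitem{IM99}
R.~W.~Irving and D.~F.~Manlove.
The b-chromatic number of a graph.
\emph{Discrete Applied Mathematics}, 91:127--141, 1999.

\bibitem{JL20}
L.~Jaffke and P.~T.~Lima.
A complexity dichotomy for critical values of the b-chromatic number of graphs.
\emph{Theoretical Computer Science}, 815:182--196, 2020.

\bibitem{JK10}
M.~Jakovac and S.~Klav\v{z}ar.
The b-chromatic number of cubic graphs.
\emph{Graphs and Combinatorics}, 26:107--118, 2010.

\bibitem{JP18}
M.~Jakovac and I.~Peterin.
The b-chromatic number and related topics -- a survey.
\emph{Discrete Applied Mathematics}, 235:184--201, 2018.

\bibitem{KTV02}
J.~Kratochv\'{\i}l, Zs.~Tuza and M.~Voigt.
On the b-chromatic number of graphs.
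In \emph{Proceedings of WG 2002}, Lecture Notes in Computer Science 2573, pages 310--320, 2002.

\end{thebibliography}

\end{document}
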